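\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\ind}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}

\title{Critical points and stable solutions of the Alt-Phillips problem in the minimal surface limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the limit as $\gamma\to-2$ of non-minimizing solutions of the Alt-Phillips problem, in every dimension.
First, we prove that bounded solutions with bounded normalized energy converge to critical points of the Dirichlet-perimeter functional, and that the limit interface is an integral varifold.
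Then we show that, for stable solutions, the free boundaries themselves converge as varifolds. When the Dirichlet part of the energy vanishes, the limit is a stable minimal hypersurface, smooth outside a set of codimension seven. This answers a question of Carducci and Tortone.
\end{abstract}

\maketitle

\section{Introduction}
The Alt-Phillips functional \cite{AP}
\[
\mathcal J_\gamma(u):=\int\big(|\nabla u|^2+u^\gamma\ind_{\{u>0\}}\big)\,dx,\qquad u\ge0,
\]
contains the obstacle problem ($\gamma=1$) and the Bernoulli problem ($\gamma=0$). De Silva and Savin \cite{DS1,DS2,DS3} developed the theory for $\gamma\in(-2,0)$ and found a third model at the end of this range. As $\gamma\to-2$, a normalization of $\mathcal J_\gamma$ $\Gamma$-converges to the Dirichlet-perimeter functional of Athanasopoulos, Caffarelli, Kenig and Salsa \cite{ACKS}. In particular, if the Dirichlet energy vanishes in the limit, minimizing free boundaries approach area-minimizing hypersurfaces.

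$\Gamma$-convergence only describes minimizers, whereas much of the theory is about stable solutions. For instance, stability is what excludes singular cones for $\gamma=0$ up to dimension six \cite{JS,OAI}, and for $0<\gamma\le2/3$ in dimension three \cite{FR}. For $\gamma<0$, Carducci and Tortone \cite{CT} found the stability inequality. They also showed that stable cones converge to stable minimal cones as $\gamma\to-2$, \emph{assuming} $C^{2,\alpha}$ bounds uniform in $\gamma$. They proposed as an open direction the analogue of the theorems of Tonegawa and Wickramasekera \cite{T,TW} for the Allen-Cahn equation, where no such bounds are required.

In this paper we prove that analogue. We also prove the analogue of the theorem of Hutchinson and Tonegawa \cite{HT}, which concerns arbitrary critical points.

\subsection{The normalized functional}
For $\gamma\in(-2,0)$ we set
\[
\beta:=\frac2{2-\gamma},\qquad s:=\beta\gamma\in(-1,0),\qquad \eps:=1+s,
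\]
so that $\gamma\to-2$ corresponds to $\eps\to0$. As in \cite{AP,CT}, we use the variable $w:=\beta u^{1/\beta}$.

A continuous function $w\ge0$ is a \emph{regular solution} in an open set $D\subset\R^d$ if $\Omega:=\{w>0\}$ is locally one side of a smooth hypersurface, $w\in C^\infty(\overline\Omega\cap D)$, and
\begin{equation}\label{e:pde}
\Delta w=\frac s2\,\frac{1-|\nabla w|^2}{w}\quad\text{in }\Omega,\qquad |\nabla w|=1\quad\text{on }\partial\Omega\cap D.
\end{equation}
The $C^{1,\alpha}$ solutions of \cite[Definition 2.1]{CT} have this smoothness by \cite[Proposition 2.2]{CT}. No quantitative regularity is assumed. Functions such as $w^s$ are extended by zero outside $\Omega$.

The normalized energy density and the normalized solution are
\[
\mu_w:=\frac\eps2\,w^s\big(1+|\nabla w|^2\big)=|\nabla U|^2+\frac\eps2\,w^s,\qquad U:=\frac{\sqrt{2\eps}}{1+\eps}\,w^{\beta}.
\]
This is asymptotically the normalization of De Silva and Savin. We identify densities with measures. Writing $\nu:=\nabla w/|\nabla w|$, we associate to $w$ the $(d-1)$-varifold
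\[
V_w(\psi):=\int_{\{\nabla w\ne0\}}\psi(x,\nu)\,\eps w^s\,dx,\qquad \psi\in C_c(D\times\mathbb S^{d-1})\text{ even in }\nu.
\]
For a sequence $w_k$ we write $\Omega_k,\mu_k,U_k,V_k$. We refer to \cite{Simon} for varifolds.

\subsection{Critical points}
Our first result requires neither minimality nor stability.

\begin{theorem}\label{t:critical}
Let $d\ge2$, and let $w_k$ be regular solutions in $D\subset\R^d$ with exponents $\gamma_k\to-2$. Assume that
\begin{equation}\label{e:hyp}
\sup_k\big(\mu_k(K)+\|U_k\|_{L^\infty(K)}\big)<\infty\qquad\text{for every compact }K\subset D.
\end{equation}
Then there are a locally Lipschitz function $u\ge0$, harmonic in $\{u>0\}$, a set $E$ of locally finite perimeter, and an integral $(d-1)$-varifold $V$ such that, along a subsequence:
\begin{enumerate}
\item[(i)] $U_k\to u$ locally uniformly, $\ind_{\Omega_k}\to\ind_E$ in $L^1_\loc$, $V_k\to V$, and
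\[
\mu_k\rightharpoonup|\nabla u|^2dx+\|V\|;
\]
\item[(ii)] the free boundaries $\partial\Omega_k$ converge to $\spt\|V\|$ in $D$, in the sense of Kuratowski;
\item[(iii)] $V$ has locally bounded generalized mean curvature, and for every $X\in C^1_c(D;\R^d)$
\[
\delta V(X)+\int_D\big(|\nabla u|^2\dive X-2\nabla u\cdot DX\,\nabla u\big)\,dx=0;
\]
\item[(iv)] the multiplicity of $V$ is odd $\HH^{d-1}$-a.e.\ on $\partial^*E$, and even $\|V\|$-a.e.\ elsewhere.
\end{enumerate}
\end{theorem}

If the $w_k$ are locally uniformly bounded, then $u\equiv0$ and $V$ is a stationary integral varifold. Higher multiplicity does occur: for $w_k=(|x_d|-1/k)^+$ we have $E=\R^d$, while $V$ is a hyperplane counted twice.

\subsection{Stable solutions}
Since $|\nabla\nu|^2$ is the quantity $\mathcal A_w^2$ of \cite{CT}, the stability form is
\[
Q_w(f):=\int_{\{\nabla w\neq0\}} w^s|\nabla w|^2\big(|\nabla f|^2-|\nabla\nu|^2f^2\big)\,dx.
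\]
By \cite[Proposition 3.3]{CT}, $Q_w\ge0$ in every ball where $w$ is a minimizer or has non-negative second inner variation. This inequality is all we use. We therefore call $w$ \emph{stable} in $D$ if $Q_w\ge0$ on $C^\infty_c(D)$, and we call \emph{index} of $w$ the index of $Q_w$ on this space.

\begin{theorem}\label{t:fb}
In Theorem \ref{t:critical}, assume that the $w_k$ are stable. Then the free boundaries $\partial\Omega_k$, taken with multiplicity one, converge to $V$ as varifolds. In particular, their areas are locally bounded uniformly in $k$.
\end{theorem}

\begin{theorem}\label{t:stable}
In Theorem \ref{t:critical}, assume that $d\ge3$, that every $w_k$ has index at most $I$, and that $u\equiv0$. Then $\spt\|V\|$ is a smooth embedded minimal hypersurface $M$ outside a closed singular set. This set is empty if $d\le7$, discrete if $d=8$, and of Hausdorff dimension at most $d-8$ if $d\ge9$. Moreover, the form
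\[
\zeta\mapsto\int_M\big(|\nabla_M\zeta|^2-|A_M|^2\zeta^2\big)\,d\HH^{d-1},\qquad\zeta\in C^\infty_c(M),
\]
has index at most $I$. In particular, limits of stable solutions are stable minimal hypersurfaces.

If $u\not\equiv0$, the same conclusions hold for every tangent cone of $V$.
\end{theorem}

With $D=\R^d\setminus\{0\}$, these theorems apply to stable cones with bounded energy and slope. Thus the uniform $C^{2,\alpha}$ hypothesis of \cite[Section 5.2]{CT} is not needed to identify the limit. Our results are asymptotic. They do not give uniform curvature bounds, and they do not determine the first dimension of singular cones for a given $\gamma\in(-2,0)$.

\subsection{Comparison with the Allen-Cahn equation}
Several ideas are borrowed from the theory of phase transitions. Integrality is proved by counting intersections with vertical lines, as in \cite{Allard,HT}. The use of the Sternberg-Zumbrun inequality as a curvature bound comes from \cite{T}. The slicing argument in Lemma \ref{l:junction} and the reduction to Wickramasekera's theorem \cite{W} come from \cite{TW}, and the passage to bounded index follows \cite{G,H}.

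The estimates behind these steps have to be different, because \eqref{e:pde} is scale invariant and the transition layer has no definite width. The energy of $w=x_d^+$ is uniformly distributed in the variable $w^\eps$, so it is spread over exponentially small scales. A layer of height $t$ would carry the \emph{fractional} mass $2t^\eps$, and such layers must be excluded.

We do this in Lemma \ref{l:count}, which combines Weiss' formula with an induction over clusters of sheets and works at all heights simultaneously. The second new ingredient is a gradient estimate uniform in $\gamma$ (Proposition \ref{p:modica}), in the spirit of Modica \cite{Modica}. For positive exponents one can apply the maximum principle to $|\nabla w|^2$, see \cite{FR}, but for $s<0$ the equation for this quantity has the wrong sign. Finally, Theorem \ref{t:fb} rests on a transport identity along the gradient lines of $w$.

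\subsection{Structure of the paper}
Section \ref{s:est} contains the estimates which are uniform in $\gamma$. In Section \ref{s:conv} we pass to the limit, and in Section \ref{s:int} we prove integrality, completing the proof of Theorem \ref{t:critical}. Section \ref{s:stable} is devoted to Theorems \ref{t:fb} and \ref{t:stable}.

\section{Uniform estimates}\label{s:est}
In this section $w$ is a regular solution in $D$, and $\eps$ is smaller than a dimensional constant. Unless indicated otherwise, $c$ and $C$ depend only on $d$. We set
\[
P:=|\nabla w|^2,\qquad h:=\frac{1-P}{2w}.
\]
The function $h$ is smooth in $\overline\Omega\cap D$, and $\Delta w=sh$. Differentiating $P=1-2wh$ and then taking the divergence, we obtain
\begin{equation}\label{e:h}
w\nabla h=-\nabla^2w\,\nabla w-h\nabla w,\qquad w\Delta h+(2+s)\nabla w\cdot\nabla h=-|\nabla^2w|^2-sh^2.
\end{equation}
The rescaling $w_{x,r}(y):=w(x+ry)/r$ is again a regular solution. It multiplies $h$ by $r$, and the masses of $\mu_w$ and $V_w$ by $r^{1-d-\eps}$.

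\subsection{The gradient estimate}

\begin{proposition}\label{p:modica}
If $\overline B_r(x)\subset D$, then
\[
h\ge-\frac C{r^2}\sup_{B_r(x)}w\qquad\text{in }\overline\Omega\cap B_{r/2}(x).
\]
\end{proposition}

\begin{proof}
We may assume $x=0$ and $r=1$. Set $z:=-h$, so that $P=1+2wz$. On $\Omega\cap\{z>0\}$, the first identity in \eqref{e:h} gives
\[
|\nabla^2w|^2\ge\frac{|z\nabla w+w\nabla z|^2}{P}=z^2+\frac{P-1}{P}\,\nabla w\cdot\nabla z+\frac{w^2|\nabla z|^2}{P}.
\]
Define $L:=w\Delta+\kappa\nabla w\cdot\nabla$, where $\kappa:=\eps+1/P$. The second identity in \eqref{e:h} and the equation $2w\Delta w=(1-\eps)(P-1)$ yield
\[
Lz\ge\frac{w^2|\nabla z|^2}{P},\qquad Lw=\frac{1+\eps}2(P+1)\ge\frac P2,\qquad L\sqrt w=\frac{1+\eps+\eps P}{4\sqrt w}\ge\frac{\kappa P}{4\sqrt w}.
\]

Let $\varphi\in C^\infty_c(B_1;[0,1])$ be equal to $1$ in $B_{1/2}$. Set $m:=\max_{\overline\Omega}\varphi^2z$ and suppose that $m>0$. Where $z>0$ we have $wz\le P/2$, and so
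\[
L(\varphi^2z)\ge\frac{\varphi^2w^2|\nabla z|^2}{P}+4w\varphi\nabla\varphi\cdot\nabla z-Cwz-C\kappa\varphi z\sqrt P
\ge-CP-C\kappa P\sqrt{\frac mw}.
\]
Hence, for a large dimensional constant $K$, the function
\[
F:=\varphi^2z+K\sqrt{mw}+Kw
\]
satisfies $LF>0$ in $\Omega\cap\{\varphi^2z>0\}$.

Consider a maximum point of $F$ in $\overline\Omega\cap\overline B_1$. It is not in $\partial\Omega\cap B_1$, because there $\sqrt w$ has infinite inward slope while $z$ is smooth. Therefore $\varphi^2z\le0$ at this point. With $S:=\sup_{B_1}w$ we get $m\le K\sqrt{mS}+KS$, that is, $m\le CS$.
\end{proof}

\begin{lemma}\label{l:nondeg}
If $\overline B_r(x)\subset\Omega$, then $w(x)\ge cr$.
\end{lemma}

\begin{proof}
Let $t>0$ be the largest number such that $w(y)\ge t(r^2-|y-x|^2)/(2r)$ in $B_r(x)$. At a contact point, which is interior, we have $P\le t^2$, $w\le tr/2$ and $\Delta w\ge-td/r$. If $t<1$, then \eqref{e:pde} gives $|s|(1-t^2)\le dt^2$. So $t\ge c$ in any case.
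\end{proof}

\subsection{Integral identities and density bounds}
By \eqref{e:pde}, the tensor $w^s\big((1+P)\mathrm{Id}-2\nabla w\otimes\nabla w\big)$ is divergence free in $\Omega$. Its flux through $\{w=t\}$ has density $2t^\eps h\nu$, which vanishes as $t\to0$. Hence
\begin{equation}\label{e:stress}
\int\big(\mu_w\dive X-\eps w^s\,\nabla w\cdot DX\,\nabla w\big)\,dx=0\qquad\text{for all }X\in C^1_c(D;\R^d).
\end{equation}

Next, fix a smooth non-increasing function $\chi$, equal to $1$ in $[0,1]$ and to $0$ in $[2,\infty)$. Given $\tau>0$, set $g:=w^\eps\chi(w/\tau)$. Integrating $\dive(g\nabla w)$ against $\varphi\in C^1_c(D)$, we find
\begin{equation}\label{e:flux}
\int\varphi\,\chi(w/\tau)\,\eps w^sP=|s|\int\varphi gh+\frac1\tau\int\varphi\,w^\eps|\chi'(w/\tau)|P-\int g\,\nabla w\cdot\nabla\varphi .
\end{equation}

We denote by $\omega$ the volume of the unit ball of $\R^{d-1}$, and we set
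\[
\Theta(x,r):=\frac{\mu_w(B_r(x))}{\omega\,r^{d-1+\eps}}.
\]

\begin{lemma}\label{l:density}
Let $\overline B_r(x)\subset D$ and $r\le1$.
\begin{enumerate}
\item[(i)] If $x\in\partial\Omega$, then $\Theta(x,r)\ge1-C\eps$.
\item[(ii)] If $h\ge-Z$ in $\Omega\cap B_r(x)$ for some $Z\ge0$, and $w(x)\le\rho\le r$, then
\[
\Theta(x,\rho)\le\Theta(x,r)+C\eps(1+Z)^{1+\eps}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use Weiss' monotonicity formula, see \cite{DS1}. Test \eqref{e:stress} with radial fields, and use $2\dive(w^\eps\nabla w)=w^s((2+s)P+s)$. This shows that
\[
W(r):=\Theta(x,r)-\frac{\eps}{(1+\eps)\,\omega\,r^{d+\eps}}\int_{\partial B_r(x)}w^{1+\eps}
\]
satisfies
\[
W'(r)=\frac{\eps}{\omega\,r^{d-1+\eps}}\int_{\partial B_r(x)}w^s\Big(\partial_rw-\frac wr\Big)^2\ge0.
\]
If $x\in\partial\Omega$, then $W(0^+)$ is the value of $W$ on a half-space solution, namely
\[
\eps\int_0^1t^{\eps-1}(1-t^2)^{(d-1)/2}\,dt-O(\eps)\ge1-C\eps.
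\]
This proves (i). In case (ii) we have $P\le1+2Zw$, so $\sqrt{1+2Zw}$ is $Z$-Lipschitz and $w\le C(1+Z)\rho$ in $B_\rho(x)$. Then $\Theta(x,\rho)-C\eps(1+Z)^{1+\eps}\le W(\rho)\le W(r)\le\Theta(x,r)$.
\end{proof}

\begin{lemma}\label{l:volume}
Let $\eps_k\to0$, and let $\mu_k$ be locally bounded in $D$. For every compact $K\subset D$ there are $t_K,C_K>0$ such that
\[
|K\cap\{0<w_k<t\}|\le C_K\,t^{1-\eps_k}\quad\text{for }t\le t_K,\qquad\lim_{k\to\infty}\int_{K\cap\{w_k\ge\eps_k^2\}}\eps_kw_k^{s_k}=0.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:nondeg}, the first set lies within distance $Ct$ of $\partial\Omega_k$. By Lemma \ref{l:density}(i), a disjoint family of balls of radius $t$ centered on $\partial\Omega_k$ near $K$ has at most $C_Kt^{1-d-\eps_k}$ elements. This gives the volume bound.

Consequently, each region $\{t\le w_k<2t\}$ with $2t\le t_K$ contributes at most $C_K\eps_k$ to the integral. Summing over dyadic values of $t$, the integral is $O(\eps_k|\log\eps_k|)$.
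\end{proof}

\section{Convergence of critical points}\label{s:conv}
In this section we prove all of Theorem \ref{t:critical} except the statements on the multiplicity. We often omit the index $k$ from $w,\eps,s,P,h$.

\begin{proposition}\label{p:conv}
Under the assumptions of Theorem \ref{t:critical}, there are $u$ and $E$ as in that theorem, and a rectifiable varifold $V$, such that \textup{(i)--(iii)} hold along a subsequence. The density of $V$ is at least $1$ on $\spt\|V\|$. Moreover,
\begin{equation}\label{e:equi}
\eps w^s|1-P|\,\ind_{\{w<\sqrt\eps\}}\to0\qquad\text{in }L^1_\loc(D).
\end{equation}
If $u\equiv0$, then $\eps w^s|1-P|\to0$ in $L^1_\loc(D)$, and locally $h\ge-Z_k$ with $\eps_kZ_k\to0$.
\end{proposition}

\begin{proof}
We work in a relatively compact subset of $D$, on which the constants may depend. By \eqref{e:hyp} we have $\eps w\le C$. So Proposition \ref{p:modica} gives $h\ge-Z_k$ with $\eps_kZ_k\le C$, and $\eps_kZ_k\to0$ if $U_k\to0$ locally uniformly. Set $\tau:=\sqrt\eps$, and note that
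\begin{equation}\label{e:far}
\tau^\eps\to1,\qquad\eps w^s\le\sqrt\eps\quad\text{in }\{w\ge\tau\}.
\end{equation}

\smallskip\noindent\emph{Step 1: equipartition near the free boundary.}
We have $\eps w^s|1-P|=2\eps w^\eps|h|$. By Lemma \ref{l:volume},
\[
\eps\int_{\{0<w<2\tau\}}h^-\le C\eps Z_k\,\tau^{1-\eps}\to0.
\]
In $\{w<2\tau\}$ we have $|\nabla w|\le C\eps^{-1/4}$. The left-hand side of \eqref{e:flux} is bounded by \eqref{e:hyp}. So, for $\varphi\ge0$, this identity gives $\eps\int\varphi gh\le C\eps^{3/4}$. The two estimates together imply $\eps\int\varphi g|h|\to0$, which proves \eqref{e:equi}.

\smallskip\noindent\emph{Step 2: the Dirichlet part.}
Let $a_k\to0$ be the value of $U_k$ on $\{w=\tau\}$, and set $\widetilde U_k:=(U_k-a_k)^+$. Since
\[
|\nabla U_k|^2\le\frac\eps2w^s+\eps Z_kw^\eps,
\]
the functions $\widetilde U_k$ are uniformly Lipschitz. Hence, along a subsequence, $U_k\to u$ locally uniformly with $u$ locally Lipschitz. From \eqref{e:pde} we compute
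\begin{equation}\label{e:U}
-U_k\Delta U_k=\frac{|s|}{2(1+\eps)}\,\eps w^s\qquad\text{in }\Omega_k.
\end{equation}
By \eqref{e:far}, $u$ is harmonic in $\{u>0\}$, and therefore subharmonic in $D$. Testing the equation for $U_k$ with $\varphi\widetilde U_k$ and using \eqref{e:far} again, we get
\[
\lim_k\int\varphi|\nabla\widetilde U_k|^2=-\int u\nabla u\cdot\nabla\varphi=\int\varphi|\nabla u|^2.
\]
Thus $\nabla\widetilde U_k\to\nabla u$ in $L^2_\loc$. If $u\equiv0$, it follows that $\eps w^s|1-P|\to0$ in $\{w\ge\tau\}$ as well.

\smallskip\noindent\emph{Step 3: the limit equation.}
Since $\|V_k\|\le2\mu_k$, we may assume $V_k\to V$. By \eqref{e:equi} and \eqref{e:far}, up to errors which vanish in $L^1_\loc$,
\[
\mu_k\,\mathrm{Id}-\eps w^s\nabla w\otimes\nabla w=\eps w^s(\mathrm{Id}-\nu\otimes\nu)\ind_{\{\nabla w\ne0\}}+|\nabla\widetilde U_k|^2\mathrm{Id}-2\nabla\widetilde U_k\otimes\nabla\widetilde U_k,
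\]
and $\mu_k=\|V_k\|+|\nabla\widetilde U_k|^2$. This identifies the limit of $\mu_k$, and \eqref{e:stress} gives the identity in (iii).

The functions $\min\{w,\tau\}^\eps$ have gradient bounded by $\mu_k$. By Lemma \ref{l:volume}, they differ from $\ind_{\Omega_k}$ by $o(1)$ in $L^1_\loc$. Compactness in $BV$ now gives the set $E$.

\smallskip\noindent\emph{Step 4: support and rectifiability.}
If $x$ is an accumulation point of the free boundaries, then Lemma \ref{l:density}(i) gives
\begin{equation}\label{e:lower}
\|V\|(\overline B_r(x))\ge\omega r^{d-1}-Cr^d\qquad\text{for small }r.
\end{equation}
Conversely, suppose that $B_{2r}(x)$ avoids $\partial\Omega_k$ for infinitely many $k$. For these $k$, either $w_k\equiv0$ or $w_k\ge cr$ in $B_r(x)$, so $\|V\|(B_r(x))=0$. This proves (ii) and the density bound. In the second situation $u$ is also superharmonic in $B_r(x)$, by \eqref{e:U}. Hence the measure $\Delta u\ge0$ is supported in $\spt\|V\|$.

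Since $u$ is Lipschitz, $\Delta u(B_r)\le Cr^{d-1}$. With \eqref{e:lower} and a covering argument, this gives $\Delta u\le C\|V\|$. For smooth $v$ one has
\[
\dive(|\nabla v|^2\mathrm{Id}-2\nabla v\otimes\nabla v)=-2\Delta v\,\nabla v.
\]
Applying this to mollifications of $u$, we deduce $|\delta V|\le C\Delta u\le C\|V\|$. So $V$ has locally bounded mean curvature, and it is rectifiable by Allard's theorem \cite[5.5]{Allard}.
\end{proof}

\begin{remark}[Blow-ups]\label{r:blow}
Let $x\in\spt\|V\|$, so that $u(x)=0$. For fixed $r$, the rescalings $(w_k)_{x,r}$ have as limits the rescalings of $V$ and $E$ and the function $r^{-1/2}u(x+r\,\cdot)$. The latter tends to zero as $r\to0$, together with its gradient.

By a diagonal argument, every tangent cone of $V$ at $x$ is the limit of rescaled solutions which are defined on domains exhausting $\R^d$, satisfy \eqref{e:hyp}, and have $u\equiv0$. We can also require that their positivity sets converge to a corresponding blow-up of $E$. Rescaling preserves the index.
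\end{remark}

\section{Integrality of the limit interface}\label{s:int}
In this section we study sequences whose limit is horizontal. We write $x=(x',x_d)$ and
\[
\delta_k:=\eps w^s\big(|\nabla'w|^2+|1-P|\big).
\]
A sequence of regular solutions with $\eps_k\to0$ is called \emph{planar} if, on compact sets, the $\mu_k$ are bounded, $\delta_k\to0$ in $L^1$, and $h\ge-Z_k$ with $\eps_kZ_k\to0$. By Proposition \ref{p:conv}, a sequence is planar wherever $u\equiv0$ and $V$ is a multiple of $\{x_d=0\}$.

\begin{proposition}\label{p:int}
Let $w_k$ be planar in $D$, and suppose that $\mu_k$ converges to $\theta>0$ times the area measure of $\{x_d=0\}$. Let $K\subset\R^{d-1}$ be a closed box with $Q:=K\times[-\rho,\rho]\subset D$.

Then $\theta$ is an integer. Moreover, for all $(x',\eta)\in K\times(0,1)$ outside a set of measure $o(1)$, the segment $\{x'\}\times[-\rho,\rho]$ meets $\{w_k^{\eps_k}=\eta\}$ at exactly $\theta$ points. At these points $\nabla w_k=\pm e_d+o(1)$, uniformly.
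\end{proposition}

We fix $r_0\in(0,1)$ such that the closed $2r_0$-neighborhood $Q'$ of $Q$ lies in $D$, and we set $\kappa_k:=\delta_k(Q')^{1/2}+1/k$. The set of \emph{good points} is
\[
G_k:=\big\{y\in Q\cap\Omega_k:\ \delta_k(B_r(y))\le\kappa_k\,\mu_k(B_r(y))\text{ for all }r\le r_0\big\}.
\]
By the Besicovitch covering theorem, $\mu_k(Q\setminus G_k)\le C\delta_k(Q')/\kappa_k\to0$. Letting $r\to0$ in the definition, we see that $\nabla w_k=\pm e_d+o(1)$ uniformly on $G_k$.

The key point is that every good intersection accounts for a full unit of density, however small its height is.

\begin{lemma}\label{l:count}
Let $Y_k\subset G_k$ consist of $m\ge1$ points on a vertical line, at which $w_k$ takes the same value $t_k\le\eps_k^2$. Let $y_k\in Y_k$, and let $r_k\le r_0$ satisfy $(t_k+\diam Y_k)/r_k\to0$. Then
\[
\liminf_{k\to\infty}\Theta_k(y_k,r_k)\ge m.
\]
\end{lemma}

\begin{proof}
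We argue by induction on $m$, passing freely to subsequences. One of the following holds.
\begin{itemize}
\item[(a)] $t_k/\diam Y_k\to0$. In this case we set $\rho_k:=\diam Y_k$.
\item[(b)] $\diam Y_k\le Ct_k$, which always holds for $m=1$. In this case we set $\rho_k:=t_k$.
\end{itemize}
Let $v_k:=(w_k)_{y_k,\rho_k}$. By Lemma \ref{l:density}(ii), the energies of $v_k$ are locally bounded in $\R^d$. Since $y_k$ is good, the sequence $v_k$ is planar.

Let $\mu$ be the limit of the energies of $v_k$. Passing to the limit in \eqref{e:stress}, with the Cauchy-Schwarz inequality for the mixed terms, we get $\partial_i\mu=0$ for $i<d$. Thus $\mu=dx'\otimes\lambda$ for a measure $\lambda$ on $\R$. Using Lemma \ref{l:density}(ii) once more,
\[
\liminf_k\Theta_k(y_k,r_k)\ge\lim_{R\to\infty}\frac{\mu(B_R)}{\omega R^{d-1}}=\lambda(\R).
\]
It remains to prove that $\lambda(\R)\ge m$.

\smallskip\noindent\emph{Case (a).}
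The rescaled points split into at least two clusters, which converge to distinct points $a_je_d$. The $j$-th cluster has $m_j<m$ elements. For fixed $r>0$, the inductive hypothesis applies to it with radii $r\rho_k$ and gives $\mu(\overline B_r(a_je_d))\ge m_j\omega r^{d-1}$. Letting $r\to0$ we obtain $\lambda(\{a_j\})\ge m_j$, and we sum over $j$.

\smallskip\noindent\emph{Case (b).}
Here $v_k(0)=1$, and the function $h$ associated to $v_k$ is bounded below by $-t_kZ_k\to0$. Hence $v_k\to v$ locally uniformly, and smoothly in $\{v>0\}$. In this set $v$ solves the equation in \eqref{e:pde} with $s=-1$, and its function $h$ is non-negative.

Let $y$ be a limit of rescaled points of $Y_k$. Then $v(y)=1$ and $\nabla v(y)=\pm e_d$, so $h(y)=0$. By \eqref{e:h},
\[
v\Delta h+\nabla v\cdot\nabla h-h^2=-|\nabla^2v|^2\le0.
\]
The strong maximum principle gives $h\equiv0$, and then $\nabla^2v\equiv0$, in the component of $\{v>0\}$ containing $y$. This component is therefore a horizontal half-space, in which $v$ is the distance from the boundary. By the smooth convergence, only one point of $Y_k$ converges into it. Three half-spaces cannot be disjoint, so $m\le2$.

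If $m=1$, Lemma \ref{l:nondeg} gives free boundary points of $v_k$ at bounded distance from the origin. Then $\lambda(\R)\ge1$ by Lemma \ref{l:density}(i).

If $m=2$, the two half-spaces are opposite, so $\{v\le2\}$ lies in a horizontal slab. We apply \eqref{e:flux} to $v_k$, with $\tau=1$ and $\varphi=\varphi_1(x')\varphi_2(x_d)$. Here $\varphi_1\ge0$, $0\le\varphi_2\le1$, and $\varphi_2=1$ near the slab. The four terms are estimated as follows:
\begin{itemize}
\item the left-hand side is at most $\lambda(\R)\int\varphi_1+o(1)$;
\item the first term on the right is at least $-o(1)$;
\item the second is at least $2\int\varphi_1-o(1)$, since each half-space contributes $\int\varphi_1$;
\item the third is at most $C\int|\nabla\varphi_1|$ in absolute value for large $k$, with $C$ independent of $\varphi_1$.
\end{itemize}
Choosing $\varphi_1$ with $\int|\nabla\varphi_1|/\int\varphi_1$ arbitrarily small, we conclude that $\lambda(\R)\ge2$.
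\end{proof}

\begin{proof}[Proof of Proposition \ref{p:int}]
Let $J_k:=(0,\eps^{2\eps})$, and note that $|J_k|\to1$. For $(x',\eta)\in K\times J_k$, let $n_k(x',\eta)$ be the number of points of the segment where $w^\eps=\eta$. Let $n_k^G\le n_k$ be the number of good ones.

We have $0\le\mu_k-\eps w^s|\partial_dw|\le\delta_k$. So the area formula on vertical segments and Lemma \ref{l:volume} give
\begin{equation}\label{e:area}
\int_{K\times J_k}n_k=\int_{Q\cap\{w<\eps^2\}}\eps w^s|\partial_dw|\to\theta|K|,\qquad\int_{K\times J_k}(n_k-n_k^G)\le\mu_k(Q\setminus G_k)\to0.
\end{equation}

We claim that $n^G_k\le\lfloor\theta\rfloor$ for large $k$. Otherwise there are sets $Y_k$ as in Lemma \ref{l:count} with $m=\lfloor\theta\rfloor+1$. By Lemma \ref{l:nondeg} their points approach the free boundaries, which accumulate only on $\{x_d=0\}$ by Lemma \ref{l:density}(i). Thus $\diam Y_k\to0$. Lemma \ref{l:count} with $r_k=r_0$ then gives $m\le\theta$, a contradiction.

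The claim and \eqref{e:area} imply that $\theta=\lfloor\theta\rfloor$, and that $n_k=n_k^G=\theta$ outside a set of measure $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:critical}]
By Proposition \ref{p:conv}, only integrality and (iv) are left. At $\|V\|$-almost every point, the tangent cone of $V$ is a hyperplane with some multiplicity $\theta\ge1$. By Remark \ref{r:blow} it is, up to a rotation, the limit of a planar sequence. So $\theta$ is an integer by Proposition \ref{p:int}.

Since the density is at least $1$ on $\spt\|V\|\supset\partial^*E$, it suffices to prove (iv) at $\|V\|$-almost every point. Almost every point either belongs to $\partial^*E$ or has density $0$ or $1$ for $E$. Consider the planar sequence above and one of the segments of Proposition \ref{p:int}, with $\eta\in J_k$. At each of its endpoints, either $w_k=0$ or $w_k\ge c\rho>\eps_k^2$. The $\theta$ intersections are transversal. So $\theta$ is odd exactly when one endpoint is in $\Omega_k$ and the other is not, that is, when the blow-up of $E$ is a half-space.
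\end{proof}

\section{The limit of stable solutions}\label{s:stable}
In this section we prove Theorems \ref{t:fb} and \ref{t:stable}. If the $w_k$ are stable and satisfy \eqref{e:hyp}, testing $Q_{w_k}$ with a cut-off function gives, for every compact $K\subset D$,
\begin{equation}\label{e:L2}
\int_K\eps w^sP\,|\nabla\nu|^2\le C_K.
\end{equation}
Integrals involving $\nu$ are taken over $\{\nabla w\ne0\}$.

\subsection{Convergence of the free boundaries}
The free boundary is a single level set, so it is invisible to the measures $\mu_k$. To reach it, we use the identity
\begin{equation}\label{e:transport}
\nu\cdot\nabla\big(w^s(1-P)\big)=2w^sP\dive\nu,
\end{equation}
which follows from \eqref{e:pde} and $\nu\cdot\nabla^2w\,\nu=\Delta w-|\nabla w|\dive\nu$.

\begin{proof}[Proof of Theorem \ref{t:fb}]
Let $\psi\in C^1_c(D\times\mathbb S^{d-1})$ be even in $\nu$, and let $K$ be the projection of its support onto $D$. Fix $\Phi\in C^\infty_c((-\frac12,\frac12))$ with $\Phi(0)=1$. For $0<t<\eps^2$, consider in $\{0<w\le t\}$ the vector field
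\[
Y:=\Phi(\xi)\,\psi(x,\nu)\,\nu,\qquad\xi:=(w/t)^s(1-P)=2t^{-s}w^\eps h.
\]
Since $(w/t)^s\ge1$, we have $|1-P|\le\frac12$ on the support of $\Phi(\xi)$. In particular $Y$ is of class $C^1$, and \eqref{e:transport} gives
\[
|\dive Y|\le C\big(1+(w/t)^s|\nabla w||\nabla\nu|\big)\ind_K.
\]
By \eqref{e:L2} and the Cauchy-Schwarz inequality, $\int_K\eps w^s|\nabla w||\nabla\nu|\le C$. Moreover, $\xi$ extends continuously by zero to $\partial\Omega_k$. The divergence theorem and Lemma \ref{l:volume} then yield
\[
\bigg|\int_{\partial\Omega_k}\psi(x,\nu)\,d\HH^{d-1}-\int_{\{w=t\}}\Phi(1-P)\,\psi(x,\nu)\,d\HH^{d-1}\bigg|\le C\,\frac{t^{1-\eps}}{\eps}\le C\eps^{1-2\eps}.
\]
We integrate with respect to $\eta=t^\eps\in(0,\eps^{2\eps})$. By the coarea formula,
\[
\eps^{2\eps}\int_{\partial\Omega_k}\psi(x,\nu)\,d\HH^{d-1}=\int_{\{w<\eps^2\}}\Phi(1-P)\,|\nabla w|\,\psi(x,\nu)\,\eps w^s\,dx+o(1).
\]
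Since $\big|\Phi(1-P)|\nabla w|-1\big|\le C|1-P|$, the right-hand side converges to $V(\psi)$ by \eqref{e:equi} and Lemma \ref{l:volume}. As $\eps^{2\eps}\to1$, the proof is complete.
\end{proof}

\subsection{Regularity of the limit}
From now on $d\ge3$. For a stationary integral varifold $V$, let $M$ be the set of points near which $\spt\|V\|$ is a smooth embedded hypersurface. A singular point is \emph{classical} if, near it, $\spt\|V\|$ is a union of embedded $C^{1,\alpha}$ hypersurfaces with boundary, meeting only along their common boundary, which contains the point. We use the following result.

\begin{theorem}[Wickramasekera {\cite[Theorem 3.1]{W}}]\label{t:W}
Let $V$ be a stationary integral $(d-1)$-varifold in a ball of $\R^d$. Assume that $V$ has no classical singularities, and that
\[
\int_M|A_M|^2\zeta^2\le\int_M|\nabla_M\zeta|^2\qquad\text{for all }\zeta\in C^1_c(M).
\]
Then the singular set is empty if $d\le7$, discrete if $d=8$, and of dimension at most $d-8$ if $d\ge9$.
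\end{theorem}

By the Hopf lemma, the tangent cone at a classical singularity is supported on three or more distinct half-hyperplanes with a common boundary; see \cite{W,TW}. The next two lemmas verify the hypotheses of Theorem \ref{t:W}.

\begin{lemma}\label{l:index}
In Theorem \ref{t:critical}, assume that $u\equiv0$ and that the $w_k$ have index at most $I$. Then $\int_M(|\nabla_M\zeta|^2-|A_M|^2\zeta^2)$ has index at most $I$ on $C^\infty_c(M)$.
\end{lemma}

\begin{proof}
The multiplicity is constant on each component of $M$. So we may replace $\HH^{d-1}$ by $\|V\|$ without changing the index. Suppose that the form is negative definite on a space of dimension $I+1$.

We extend the functions of this space to be constant in the normal direction, and multiply them by a common cut-off in a thin tubular neighborhood which meets $\spt\|V\|$ only in $M$. For each $k$, some $f_k$ in the unit sphere of the resulting space satisfies $Q_{w_k}(f_k)\ge0$. We may assume $f_k\to f$ smoothly. By Proposition \ref{p:conv}, the densities $\eps w^s$, $\eps w^s|\nabla w|$ and $\eps w^sP$ agree up to $o(1)$ in $L^1_\loc$. Hence
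\begin{equation}\label{e:upper}
\limsup_k\int\eps w^sP|\nabla\nu|^2f_k^2\le\int|\nabla_Mf|^2\,d\|V\|.
\end{equation}

Let $N$ be the gradient of a local signed distance from $M$, and let $S:=\nabla N$. Then $S$ is symmetric, $SN=0$, and $|S|=|A_M|$ on $M$. The field $X:=f_k^2(\nu\cdot N)S\nu$ does not depend on the sign of $N$. On a regular level set $\Sigma$ of $w$, with orthonormal tangent frame $e_i$, the identity $\int_\Sigma\dive_\Sigma X=\int_\Sigma(\dive_\Sigma\nu)\,X\cdot\nu$ gives
\[
\bigg|\int_\Sigma f_k^2(\nu\cdot N)\sum_i\big(Se_i\cdot\partial_{e_i}\nu+e_i\cdot(\partial_{e_i}S)\nu\big)\bigg|\le C\int_\Sigma|S\nu|\big(|f_k|+f_k^2|\nabla\nu|\big).
\]
We integrate over the levels of $w^\eps$, which produces the weight $\eps w^s|\nabla w|$. The right-hand side tends to zero by \eqref{e:upper} and the Cauchy-Schwarz inequality, because $V_k\to V$ and $SN=0$. Differentiating $SN=0$, we also get $\sum_ie_i\cdot(\partial_{e_i}S)N=-|A_M|^2$ on $M$. Therefore
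\[
\lim_k\int\eps w^s|\nabla w|\,f_k^2(\nu\cdot N)\sum_iSe_i\cdot\partial_{e_i}\nu=\int|A_M|^2f^2\,d\|V\|.
\]
The integral on the left is at most
\[
\Big(\int\eps w^sP|\nabla\nu|^2f_k^2\Big)^{1/2}\Big(\int\eps w^s|S|^2f_k^2\Big)^{1/2}.
\]
Using \eqref{e:upper}, we conclude that $\int|A_M|^2f^2\,d\|V\|\le\int|\nabla_Mf|^2\,d\|V\|$. This is a contradiction.
\end{proof}

\begin{lemma}\label{l:junction}
Let $w_k$ be stable solutions on domains exhausting $\R^d$, converging as in Theorem \ref{t:critical} with $u\equiv0$. Then $\spt\|V\|$ is not a union of three or more distinct half-hyperplanes with a common boundary.
\end{lemma}

\begin{proof}
Suppose it is. Write $x=(y,z)\in\R^2\times\R^{d-2}$, so that the half-hyperplanes are $\{tb_j:t\ge0\}\times\R^{d-2}$ with $|b_j|=1$. Two of the directions, say $b_1$ and $b_2$, are linearly independent. Fix $\kappa>0$, small in terms of the angle between the lines $\R b_1$ and $\R b_2$.

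Let $D_\sigma\subset\R^2$ be the disc of radius $\sigma<1$, and let $T_\sigma:=D_\sigma\times[0,1]^{d-2}$. For almost every $(\eta,z)\in(0,1)\times[0,1]^{d-2}$, the slice
\[
\Gamma_k(\eta,z):=\{y\in D_\sigma:\ w_k(y,z)^{\eps_k}=\eta\}
\]
is a smooth properly embedded curve. Its curvature is at most $|\nabla\nu||\nabla w|/|\nabla_yw|$. By the coarea formula in the variable $y$, the integral over $(\eta,z)$ of its total curvature is at most
\[
\int_{T_\sigma}\eps w^s|\nabla w||\nabla\nu|\le C\Big(\int_{T_\sigma}\eps w^s\Big)^{1/2}\le C\sigma^{1/2}+o(1),
\]
where we used \eqref{e:L2}. We fix $\sigma$ so small that, for large $k$, the total curvature is at most $\kappa$ for a set of pairs $(\eta,z)$ of measure at least $\frac12$.

For $j=1,2$, we apply Proposition \ref{p:int} to a thin cylinder over the box $\{tb_j:\sigma/4\le t\le\sigma/2\}\times[0,1]^{d-2}$. For all $(\eta,z)$ outside a set of measure $o(1)$, the slice then contains a point within distance $\kappa\sigma$ of $\{tb_j:\sigma/4\le t\le\sigma/2\}$, where its tangent makes an angle at most $\kappa$ with $\R b_j$.

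For large $k$, some slice has all these properties. The tangent of the component through the $j$-th point stays within angle $2\kappa$ of $\R b_j$. So this component runs across $D_\sigma$, within distance $C\kappa\sigma$ of the diameter parallel to $b_j$. The two components are distinct, since their directions differ, and they intersect, since $\kappa$ is small. This contradicts embeddedness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stable}]
Assume first that $u\equiv0$. Then $V$ is a stationary integral varifold, and the index bound is Lemma \ref{l:index}.

Call a point $x$ \emph{exceptional} if, for every $r>0$, the solution $w_k$ is unstable in $B_r(x)$ for all large $k$. Using disjoint balls, we see that there are at most $I$ exceptional points.

Any other point has a ball around it in which a subsequence is stable. In this ball $M$ is stable by Lemma \ref{l:index}. There are no classical singularities in it, by Remark \ref{r:blow} and Lemma \ref{l:junction}. So Theorem \ref{t:W} applies.

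Now let $x$ be an exceptional singular point. Since $M$ has finite index, it is stable in $B_r(x)\setminus\{x\}$ for some $r>0$. Otherwise we could find infinitely many negative directions with disjoint supports. As $x\notin M$, the hypersurface $M$ is stable in $B_r(x)$. The ball contains no classical singularity, because such points are not isolated and we have excluded them at all non-exceptional points. So Theorem \ref{t:W} applies in $B_r(x)$ too.

Finally, if $u\not\equiv0$, then by Remark \ref{r:blow} every tangent cone of $V$ is the limit of a sequence with $u\equiv0$ and index at most $I$. The case just proved applies to it.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Allard} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. \textbf{95} (1972).
\bibitem{AP} H. W. Alt, D. Phillips, \emph{A free boundary problem for semilinear elliptic equations}, J. Reine Angew. Math. \textbf{368} (1986).
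\bibitem{ACKS} I. Athanasopoulos, L. Caffarelli, C. Kenig, S. Salsa, \emph{An area-Dirichlet integral minimization problem}, Comm. Pure Appl. Math. \textbf{54} (2001).
\bibitem{CT} M. Carducci, G. Tortone, \emph{Smoothness and stability in the Alt-Phillips problem}, arXiv:2507.10336.
\bibitem{DS1} D. De Silva, O. Savin, \emph{The Alt-Phillips functional for negative powers}, Bull. Lond. Math. Soc. \textbf{55} (2023).
\bibitem{DS2} D. De Silva, O. Savin, \emph{Uniform density estimates and $\Gamma$-convergence for the Alt-Phillips functional of negative powers}, Math. Eng. \textbf{5} (2023).
\bibitem{DS3} D. De Silva, O. Savin, \emph{Compactness estimates for minimizers of the Alt-Phillips functional of negative exponents}, Adv. Nonlinear Stud. \textbf{23} (2023).
\bibitem{FR} X. Fern\'andez-Real, \emph{Classification of blow-ups for the Alt-Phillips problem in three dimensions}, arXiv:2606.00538.
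\bibitem{G} M. Guaraco, \emph{Min-max for phase transitions and the existence of embedded minimal hypersurfaces}, J. Differential Geom. \textbf{108} (2018).
\bibitem{H} F. Hiesmayr, \emph{Spectrum and index of two-sided Allen-Cahn minimal hypersurfaces}, Comm. Partial Differential Equations \textbf{43} (2018).
\bibitem{HT} J. Hutchinson, Y. Tonegawa, \emph{Convergence of phase interfaces in the van der Waals-Cahn-Hilliard theory}, Calc. Var. Partial Differential Equations \textbf{10} (2000).
\bibitem{JS} D. Jerison, O. Savin, \emph{Some remarks on stability of cones for the one-phase free boundary problem}, Geom. Funct. Anal. \textbf{25} (2015).
\bibitem{Modica} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. \textbf{38} (1985).
\bibitem{OAI} OpenAI, \emph{The critical dimension for one-phase Bernoulli minimizers}, preprint (2026), github.com/openai/math.
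\bibitem{Simon} L. Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.
\bibitem{T} Y. Tonegawa, \emph{On stable critical points for a singular perturbation problem}, Comm. Anal. Geom. \textbf{13} (2005).
\bibitem{TW} Y. Tonegawa, N. Wickramasekera, \emph{Stable phase interfaces in the van der Waals-Cahn-Hilliard theory}, J. Reine Angew. Math. \textbf{668} (2012).
\bibitem{W} N. Wickramasekera, \emph{A general regularity theory for stable codimension 1 integral varifolds}, Ann. of Math. \textbf{179} (2014).
\end{thebibliography}

\end{document}
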